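\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\def\p{\partial}
\def\E{{\mathcal E}}
\def\dv{\mathsf{div}\,}
\def\bR{{\mathbb R}}
\def\bC{{\mathbb C}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exactness of the Transfer Operator Evolution of Relativistic Quantum Wavefunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The relativistic quantum transfer equation of Mezi\'c carries a wavefunction along classical world lines, and was shown by him to agree with the Dirac equation for a free particle. Here we include spin and an electromagnetic field, and ask when the kernel transported from a point solves the quantum proper-time equation exactly. We answer this for all smooth fields of sublinear growth on Minkowski space, with arbitrary currents. The Dirac kernel is exact if and only if the field depends on a single null coordinate and has the corresponding null vector as an eigenvector. For current-free fields the same condition characterizes exactness of the Klein-Gordon kernel. This gives a converse to the exact solutions of Fock, Volkov, Schwinger and Redmond. The conclusion fails for fields of linear growth.
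\end{abstract}
\tableofcontents

\section{Introduction}
A transfer operator moves a function along the trajectories of a dynamical system and multiplies it by a weight. In \cite{Mezic}, Mezi\'c applied this idea to a four-velocity field on spacetime and derived the relativistic quantum transfer equation (RQTE), whose weight is built from the action and the divergence of the flow. He verified that the scalar amplitude of a free Dirac spinor of fixed momentum satisfies it. External fields were not treated in that comparison, and the extension to other spins was left open.

Along a classical flow, the solutions of RQTE are the leading semiclassical waves \cite{VanVleck,Fock}, and it is an old question when these are exact \cite{Dowker}. Lohmiller and Slotine \cite{LS} recently proposed them as exact solutions of the Schr\"odinger, Klein-Gordon and Dirac equations. Vattay \cite{Vattay} pointed out that the quantum potential has to vanish, and the requirement that the transported square root density be harmonic is stated in \cite{LS2}. The same criterion is used in \cite{Mostafazadeh} to find potentials with one exact semiclassical solution. For the relativistic propagator, what is known is a list of examples. It contains constant fields and plane waves \cite{Fock,Volkov,Schwinger}, plane waves running along parallel constant fields \cite{Redmond,BF,SS}, and longitudinal electric fields depending on a null coordinate \cite{TTW,Ilderton}. It is remarked in \cite{SS} that a general combination of a constant field and a plane wave is not exact. We know of no earlier result showing that such a list is complete.

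In this paper we prove that, for the Dirac equation and fields of sublinear growth, these examples and their aligned combinations are the only ones. No symmetry, analyticity or smallness of the field is assumed. The new part is this necessity statement, Theorem \ref{main}. Its key step is that exactness forces an identity between the values of the field at \emph{two} arbitrary points, which confines the Fourier transform of the field to one null line.

Section \ref{sec:prel} fixes the notation. In section \ref{sec:wave} we write RQTE with spin, state the theorem and prove sufficiency. Necessity is proved in sections \ref{sec:dirac}--\ref{sec:align}. Section \ref{sec:exa} contains examples, and Appendix \ref{sec:schr} treats the nonrelativistic analogue.

\section{Preliminaries}
\label{sec:prel}
Let $M$ be Minkowski space with metric $\eta$ of signature $(-,+,+,+)$. We identify vectors with covectors and write $|x|$ for a Euclidean norm. The mass and the speed of light are $1$, and the charge is absorbed in the potential $A$. The field $F_{\mu\nu}=\p_\mu A_\nu-\p_\nu A_\mu$ is smooth and real, and its current is $J_\mu=\p^\nu F_{\mu\nu}$. In null coordinates,
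\[
\eta=-2\,du\,dv+dx_1^2+dx_2^2,\qquad n=du,\qquad n\cdot\p=-\p_v,\qquad \Box=-2\p_u\p_v+\p_1^2+\p_2^2 .
\]
We call the directions $x_\perp=(x_1,x_2)$ transverse.

Let $\gamma^\mu\gamma^\nu+\gamma^\nu\gamma^\mu=2\eta^{\mu\nu}$. Put $\Phi=\frac14F_{\mu\nu}\gamma^\mu\gamma^\nu$ for spin $1/2$, and $\Phi=0$ for spin $0$. With $\Pi=-i\hbar\p-A$, Fock's proper-time equation \cite{Fock} is
\begin{equation}
i\hbar\,\p_\tau\Psi=H\Psi,\qquad H=\tfrac12(\Pi^2+1)+i\hbar\Phi. \label{fock}
\end{equation}
For spin $0$, $H$ is the Klein-Gordon operator. For spin $1/2$, $2H=(\gamma\cdot\Pi+i)(\gamma\cdot\Pi-i)$ is the squared Dirac operator. The usual propagators are obtained from the kernel of (\ref{fock}) by integration over $\tau$ \cite{Schwinger}.

In a chiral basis $\Phi$ has two diagonal $2\times2$ blocks. Let $\phi$ be one of them. The map $F\mapsto\phi$ is the standard isomorphism $\mathfrak{so}(1,3)\to\mathfrak{sl}(2,\bC)$, and $\mathrm{Re}\,\frac12\mathrm{tr}\,\phi^2=-\frac18F_{\mu\nu}F^{\mu\nu}$. A nonzero spinor $o\in\bC^2$ determines a null vector $n$, and for real $\nu$
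\begin{equation}
\phi\,o=\nu o\quad\Longrightarrow\quad Fn=2\nu n. \label{eig}
\end{equation}

We use the growth hypothesis through the following lemma.
\begin{lemma}\label{growth}
Let $G$ be continuous on $M$ with $G(x)=o(|x|)$.

(i) If $\chi\in C_c^\infty$ and $\chi\hat G$ is supported in a hyperplane $w^\perp$, then $(w\cdot k)\chi\hat G=0$. In particular, if $\hat G$ is supported in a line $\bR n$, then $G$ depends only on $n\cdot x$.

(ii) A polynomial that is a linear combination of first derivatives of $G$ is zero.
\end{lemma}
\begin{proof}
(i) The distribution $\chi\hat G$ has finite order, so a power of $w\cdot k$ annihilates it. Its inverse transform is therefore a polynomial on each line parallel to $w$. It is also $o(|x|)$, so it is constant on these lines. (ii) The integral of the polynomial against $L^{-4}\chi(x/L)$ tends to $0$ as $L\to\infty$, for every test function $\chi$.
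\end{proof}

\section{Wavefunction Evolution}
\label{sec:wave}
Fix a source point $y$ and consider the trajectories
\begin{equation}
\ddot X=F(X)\dot X,\qquad X(0)=y,\quad X(\tau)=x. \label{lorentz}
\end{equation}
When the parameter interval is rescaled to $[0,1]$, $\tau$ appears only as a factor multiplying $F$. So for small $\tau$ there is a unique rescaled solution near the segment from $y$ to $x$, and it is smooth in $(x,y,\tau)$, including at $\tau=0$.

\subsection{Postulates}
We take the following form of the postulates of \cite{Mezic}.
\begin{enumerate}
\item The velocity field is $V(x,\tau)=\dot X(\tau)$, and $D_\tau=\p_\tau+V\cdot\p$. The phase is the action $S$ of the Fock Lagrangian $\mathcal L=\frac12\dot X^2+A\cdot\dot X-\frac12$.
\item The transported density is $\tau^{-4}\rho$, where $\rho=\det(\p x/\p p)^{-1}$ and $p=\tau\dot X(0)$.
\item Spin is transported by $\dot U=\Phi(X)U$, $U(0)=1$, which is the precession law of \cite{BMT} for gyromagnetic ratio $2$.
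\end{enumerate}
The transported kernel is
\begin{equation}
K=N\tau^{-2}\,W e^{iS/\hbar},\qquad W(x,y,\tau)=\rho^{1/2}U(\tau),
\end{equation}
with $N$ the normalization constant of the free kernel. The amplitude $W$ depends neither on the gauge nor on $\hbar$. Its Taylor coefficients at $(x,\tau)=(y,0)$ are polynomials in $F$ and its derivatives at $y$. Unmarked derivatives will act on $x$. The next computation is classical \cite{VanVleck,Fock}.

\begin{proposition}\label{defect}
The kernel satisfies RQTE with spin,
\begin{equation}
i\hbar D_\tau K=-\mathcal L K-\tfrac{i\hbar}{2}(\dv V)K+i\hbar\Phi K, \label{rqte}
\end{equation}
and
\begin{equation}
(i\hbar\p_\tau-H)K=\tfrac{\hbar^2}{2}N\tau^{-2}e^{iS/\hbar}\,\Box W. \label{def}
\end{equation}
\end{proposition}
\begin{proof}
The Hamilton-Jacobi equation, Liouville's formula and the third postulate give
\begin{equation}
V=\p S-A,\qquad \p_\tau S+\tfrac12(V^2+1)=0,\qquad
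\big(D_\tau+\tfrac12\dv V-\Phi\big)(\tau^{-2}W)=0. \label{transport}
\end{equation}
Since $D_\tau S=\mathcal L$, (\ref{rqte}) follows. Substitute $K$ in (\ref{fock}) and use $e^{-iS/\hbar}\Pi e^{iS/\hbar}=V-i\hbar\p$. The terms of order $\hbar^0$ and $\hbar^1$ vanish by (\ref{transport}), and the remaining term is (\ref{def}).
\end{proof}

For $\Phi=0$, (\ref{rqte}) is the equation for the probability amplitude in \cite{Mezic}. We say that $F$ is \emph{exact}, for the given spin, on a convex open set if $K$ solves (\ref{fock}) for all $x,y$ in that set and all sufficiently small $\tau>0$, locally uniformly in $x,y$. By (\ref{def}) this means $\Box W=0$.

\begin{theorem}\label{main}
Let $F$ be a smooth field on $M$ with $F(x)=o(|x|)$. Consider the condition
\begin{quote}
$(\ast)$ for some null vector $n\ne0$, $F$ depends only on $n\cdot x$ and $Fn$ is a multiple of $n$.
\end{quote}
(a) $F$ is exact on $M$ for spin $1/2$ if and only if $(\ast)$ holds.

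\noindent (b) If $J=0$, then $F$ is exact on $M$ for spin $0$ if and only if $(\ast)$ holds.
\end{theorem}
In null coordinates, $(\ast)$ says that
\begin{equation}
F=E\,du\wedge dv+B\,dx_1\wedge dx_2+du\wedge f,\qquad f=f_1dx_1+f_2dx_2, \label{form}
\end{equation}
with $E=E(u)$, $f=f(u)$ and $B$ constant. Its current is $-E'du$. Every constant field has a null eigenvector, and so satisfies $(\ast)$.

\subsection{Relationship to Weighted Composition Operators}
Let $G$ be the flow map of $V$ from $\tau_0>0$ to $\tau$. Integrating (\ref{rqte}) gives
\[
K(\cdot,\tau)=\pi\cdot K(\cdot,\tau_0)\circ G^{-1},\qquad
\pi=e^{\int_{\tau_0}^\tau(i\mathcal L/\hbar-\frac12\dv V)\,dt}\;U(\tau)U(\tau_0)^{-1}.
\]
This is the weighted composition operator of \cite{Mezic}, for the probability amplitude and with a matrix weight. Theorem \ref{main} lists the fields in which it gives the quantum evolution of every point source.

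\subsection{Sufficiency}
We prove sufficiency for a larger class, which we need for the sharpness example. Its main special cases are in the works cited in the introduction and in \cite{BB}.

\begin{proposition}\label{suff}
Let $F$ be a closed form (\ref{form}) with $E=E(u)$, $B=B(u)$, and $f=f(u,x_\perp)$ affine in $x_\perp$. Then $F$ is exact for both spins.
\end{proposition}
\begin{proof}
Equation (\ref{lorentz}) reads
\[
\ddot u=E\dot u,\qquad \ddot x_i=B\epsilon_{ij}\dot x_j-f_i\dot u,\qquad \ddot v=-E\dot v-f\cdot\dot x_\perp .
\]
The first equation is closed, so the path $u(\cdot)$ depends on the endpoint $x$ only through its $u$-coordinate. Given $u(\cdot)$, the second equation is linear, so the path $x_\perp(\cdot)$ is affine in the transverse coordinates of the endpoint and independent of its $v$-coordinate. The matrix $\p x/\p p$ is block triangular, with diagonal blocks determined by $u(\cdot)$. Hence $\rho$ depends on $x$ only through $u$.

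In a spinor basis adapted to $n$, each chiral block of $\Phi$ is triangular. Its diagonal is determined by $E$ and $B$, and its corner entry is real-linear in $f$. The blocks of $U$ are therefore triangular, with diagonal depending on $u$ and corner entry affine in $x_\perp$. So $W$ is independent of $v$ and affine in $x_\perp$, and $\Box W=0$.
\end{proof}

\subsection{Expansion in Proper Time}
We extract necessary conditions from the first transport coefficients, as is done in the study of Huygens' principle \cite{Gunther}. Write
\[
z=x-y,\qquad x_s=y+sz,\qquad \E=z\cdot\p,\qquad \av{s^jG}=\int_0^1s^jG(x_s)\,ds .
\]
Then $\Box\E=(\E+2)\Box$ and $(1+\E)\av{s^jG}=G(x)-j\av{s^jG}$. For $j>0$ the operator $j+\E$ is injective on smooth functions.

We use the Fock-Schwinger gauge $A_\nu=z^\mu\av{sF_{\mu\nu}}$, in which $z\cdot A=0$ and $\dv A=z^\mu\av{s^2J_\mu}$. Insert
\[
S=\frac{z^2}{2\tau}+\tau\big(S_1-\tfrac12\big)+O(\tau^2),\qquad W=1+\tau W_1+\tau^2W_2+O(\tau^3)
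\]
in (\ref{transport}). This gives
\begin{gather}
(1+\E)S_1=-\tfrac12A^2,\qquad (1+\E)W_1=\Phi+\tfrac12\dv A,\nonumber\\
(2+\E)W_2=R-\tfrac12\Box S_1,\qquad R=A\cdot\p W_1+(\Phi+\tfrac12\dv A)W_1. \label{rec}
\end{gather}
If $F$ is exact, then $\Box W_1=\Box W_2=0$, and so
\begin{equation}
\Box(\Phi+\tfrac12\dv A)=0,\qquad \Box R=\tfrac12\Box^2S_1,\qquad (5+\E)\Box^2S_1=-\tfrac12\Box^2(A^2). \label{nec}
\end{equation}

We record two more identities. Let $\Theta_{\mu\alpha\beta\nu}$ be the symmetrization of $\p_\alpha\p_\beta F_{\mu\nu}$ over $\alpha,\beta,\nu$. Separating the totally symmetric part of $\p_\alpha\p_\beta A_\nu$ gives
\begin{equation}
\p_\alpha\p_\beta A_\nu=z^\mu\av{s^3\Theta_{\mu\alpha\beta\nu}}+\tfrac13(\p_\alpha F_{\beta\nu}+\p_\beta F_{\alpha\nu})(x). \label{ddA}
\end{equation}
The two terms are orthogonal. By the Bianchi identity the square of the second is $I/3$, where $I=\p_\alpha F_{\mu\nu}\p^\alpha F^{\mu\nu}$. Next, if $g_{\mu\nu}(x,y)$ and $h_\mu(x,y)$ solve the wave equation in $x$ and in $y$, then
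\begin{equation}
\Box_x\Box_y\big(z^\mu z^\nu g_{\mu\nu}+z^\mu h_\mu\big)=-4\,\p_x^\mu\p_y^\nu(g_{\mu\nu}+g_{\nu\mu}). \label{boxbox}
\end{equation}

\section{Spin $1/2$ Case: Dirac Equation}
\label{sec:dirac}
Let $F$ be exact for spin $1/2$. We work in the block $\phi$, and write $\equiv$ for equality up to a scalar multiple of the identity matrix.

\subsection{A Two-Point Identity}
The traceless part of the first equation in (\ref{nec}) is $\Box F=0$. The Bianchi identity gives $\Box F=-dJ$, so $J=\p\lambda$ for a real function $\lambda$, and $\Box\lambda=\dv J=0$. Define
\[
\theta=\phi+\tfrac12\lambda,\qquad \tilde\theta=\phi-\tfrac12\lambda=-\mathrm{adj}\,\theta,\qquad P_{\mu\nu}=F_{\mu\nu}+\lambda\eta_{\mu\nu},
\]
where adj is the adjugate, a linear map on $2\times2$ matrices. Maxwell's equations give $\p^\mu P_{\mu\nu}=0$ and $\gamma^\mu\p_\mu(\Phi+\frac12\lambda)=0$. In our block the latter is the Weyl equation $\sigma^\mu\p_\mu\theta=0$, with four linearly independent matrices $\sigma^\mu$.

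\begin{lemma}\label{twopoint}
If $F$ is exact for spin $1/2$ on a convex open set, then for all $x,y$ in that set
\begin{equation}
(\p_x\cdot\p_y)^4\;\theta(x)\,\tilde\theta(y)=0. \label{bilocal}
\end{equation}
\end{lemma}
\begin{proof}
Put $\Lambda=\av{s\lambda}$ and $Y_\nu=A_\nu+\Lambda z_\nu=z^\mu\av{sP_{\mu\nu}}$. Integration by parts gives $\dv A=\lambda-2\Lambda$. Hence
\[
\phi+\tfrac12\dv A=\theta-\Lambda,\qquad W_1=\av{\tilde\theta}+\Lambda,\qquad \E W_1=\theta-\av{\tilde\theta}-2\Lambda,
\]
and (\ref{rec}) becomes
\[
R=\theta\av{\tilde\theta}+Y\cdot\p W_1+\Lambda^2 .
\]
Every factor here solves the wave equation. For $Y$ this follows from $\p^\mu P_{\mu\nu}=0$. Also $\p_\alpha Y_\nu=\av{sP_{\alpha\nu}}+z^\mu\av{s^2\p_\alpha P_{\mu\nu}}$, and the first term contracts to zero with $\p^\alpha\p^\nu W_1$. Thus
\begin{equation}
\tfrac12\Box R=\p_\alpha\theta\,\av{s\,\p^\alpha\tilde\theta}+z^\mu\av{s^2\p_\alpha P_{\mu\nu}}\,\p^\alpha\p^\nu W_1+\av{s^2J}^2. \label{boxR}
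\end{equation}
By (\ref{nec}), $\Box R\equiv0$. With
\[
a(x,y)=\p_\alpha\theta(x)\,\p^\alpha\tilde\theta(y),\qquad b_\mu(x,y)=\p_\alpha P_{\mu\nu}(x)\,\p^\alpha\p^\nu\phi(y),
\]
this reads
\begin{equation}
\int_0^1s\,a(x,x_s)\,ds+z^\mu\int_0^1\!\!\int_0^1s^2s'^2\,b_\mu(x_s,x_{s'})\,ds\,ds'\equiv0. \label{integral}
\end{equation}

We remove the integrals by moving both endpoints along a line $x_0+rp$. Let $y$ and $x$ have parameters $t_0<t_1$, put $T=t_1-t_0$, and label points by their parameters. Multiplying (\ref{integral}) by $T^5$ gives
\[
T^3\!\int_{t_0}^{t_1}(r-t_0)\,a(t_1,r)\,dr+\int_{t_0}^{t_1}\!\!\int_{t_0}^{t_1}(r-t_0)^2(r'-t_0)^2\,p^\mu b_\mu(r,r')\,dr\,dr'\equiv0 .
\]
Differentiate in $t_1$, divide by $T^2$, and differentiate three times in $t_0$. The result is
\[
\big(T\p_{t_0}\p_{t_1}+3\p_{t_0}-3\p_{t_1}\big)a(t_1,t_0)-2p^\mu\big(b_\mu(t_1,t_0)+b_\mu(t_0,t_1)\big)\equiv0 .
\]
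For $T=1$ and $p=z$ this has the form $z^\mu z^\nu\p^x_\mu\p^y_\nu a+z^\mu h_\mu\equiv0$, where $h_\mu$ solves the wave equation in each variable. By (\ref{boxbox}), $(\p_x\cdot\p_y)^2a\equiv0$.

So $(\p_x\cdot\p_y)^3\theta(x)\tilde\theta(y)$ is a scalar function times the identity. It satisfies the Weyl equation in $x$, so the scalar does not depend on $x$. Applying $\p_x\cdot\p_y$ once more gives (\ref{bilocal}).
\end{proof}

\subsection{Reduction to One Null Coordinate}
\begin{proposition}\label{diracline}
If $F=o(|x|)$ is exact on $M$ for spin $1/2$, then $F$ depends only on $n\cdot x$ for some null vector $n\neq0$.
\end{proposition}
\begin{proof}
\emph{Step 1: a constant spinor.} The function $\lambda$ is a tempered distribution, since its gradient is. The transform $\hat\theta$ is supported on the light cone. If it is supported in a null line, so is $\hat F$, and Lemma \ref{growth}(i) applies. Otherwise its support contains two linearly independent null vectors $p,q$.

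Independent null vectors are never orthogonal. So near $(p,q)$ we can divide the Fourier transform of (\ref{bilocal}) by $(k_1\cdot k_2)^4$. If $Z$ and $Z'$ are the values of $\hat\theta$ on test functions supported near $p$ and near $q$, we obtain $Z\,\mathrm{adj}\,Z'=0$. Two nonzero $2\times2$ matrices related in this way have rank one and the same kernel. Hence there is a spinor $o\neq0$ with $\hat\theta o=0$ near $p$ and near $q$. Every other nonzero point of the support is independent of $p$ or of $q$, so $\hat\theta o=0$ away from the origin.

Thus $\theta o$ is a polynomial. Its derivatives $(\p_\alpha\phi+\frac12J_\alpha)o$ are combinations of first derivatives of $F$, so they vanish by Lemma \ref{growth}(ii). Let $n$ be the null vector of $o$. From (\ref{eig}) and the Bianchi identity,
\begin{equation}
n^\mu\p_\alpha F_{\mu\nu}=J_\alpha n_\nu,\qquad (n\cdot\p)F=J\wedge n. \label{ks}
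\end{equation}
All the matrices $\p_\alpha\theta(x)$ annihilate $o$, so $a(x,y)=0$ identically. The terms of first order in $z$ in (\ref{integral}) now give
\begin{equation}
\p_\alpha P_{\mu\nu}\;\p^\alpha\p^\nu F=0. \label{local}
\end{equation}

\emph{Step 2: the current is null.} The real part of the trace of $a(x,x)=0$ gives $I=-2J^2$. At $z=0$, (\ref{boxR}) gives $\Box R=\frac29J^2$. Next,
\[
\Box^2(A^2)=2(\Box A)^2+4\,\p_\alpha\p_\beta A_\nu\,\p^\alpha\p^\beta A^\nu+8\,\p_\alpha A_\nu\,\p^\alpha\Box A^\nu+2A\cdot\Box^2A ,
\]
and $\Box A=-2\av{s^2J}$. At $z=0$ the last two terms vanish, because $A=0$, $\p_\alpha A_\nu$ is antisymmetric and $\p_\alpha J_\nu$ is symmetric. By (\ref{ddA}) the sum at $z=0$ is $\frac89J^2+\frac43I=-\frac{16}{9}J^2$. But (\ref{nec}) gives $\Box R=-\frac1{20}\Box^2(A^2)$ at $z=0$. So $\frac29J^2=\frac4{45}J^2$, and $J^2=0$ everywhere.

\emph{Step 3: the current has a constant direction.} This step is a classical fact about real solutions of $\Box\lambda=(\p\lambda)^2=0$, and we include the argument. The Hessian $h$ of $\lambda$ satisfies $hJ=0$ and $h_{\mu\nu}h^{\mu\nu}=\frac12\Box(J^2)=0$. Where $J\ne0$, the last expression is the sum of the squares of the entries of $h$ on the Euclidean plane $J^\perp/\bR J$. So $h$ maps $J^\perp$ into $\bR J$, and the level sets of $\lambda$ are locally null hyperplanes $m(\lambda)\cdot x=\beta(\lambda)$.

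Differentiation gives $m=(\beta'-m'\cdot x)J$. Along a straight line in such a hyperplane, $J$ is therefore a fixed vector divided by an affine function, and cannot reach zero. Hence $J$ is nonzero and normal to the entire hyperplane. Nonparallel hyperplanes intersect, so all these hyperplanes are parallel. Thus $\lambda$ is a function of $m\cdot x$ for one null vector $m$.

\emph{Step 4: conclusion.} If $J\wedge n=0$ everywhere, then (\ref{ks}) gives $(n\cdot k)\hat F=0$. Together with $k^2\hat F=0$ this places the support of $\hat F$ in $\bR n$, and Lemma \ref{growth}(i) applies.

Otherwise take null coordinates with $n=du$ and $m=dv$. Then $\lambda=\lambda(v)$ is not constant. By (\ref{ks}), $n^\mu F_{\mu\nu}-\lambda n_\nu$ is constant, so $\lambda$ is sublinear and $\lambda''$ is not identically zero. Again by (\ref{ks}), $G=F-\lambda(v)\,du\wedge dv$ is independent of $v$. Being a sublinear solution of the wave equation, $G$ is harmonic in $x_\perp$ and hence depends only on $u$. Since $G$ is closed and $G'n=0$, we have $G'=du\wedge f(u)$ with $f$ transverse. The transverse components $\mu=1,2$ of (\ref{local}) are now $f_\mu(u)\lambda''(v)=0$. So $f=0$, and $F$ depends only on $v$.
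\end{proof}

\section{Spin $0$ Case: Klein-Gordon Equation}
\label{sec:kg}
\begin{proposition}\label{kgline}
If $F=o(|x|)$ is current-free and exact on $M$ for spin $0$, then $F$ depends only on $n\cdot x$ for some null vector $n\neq0$.
\end{proposition}
\begin{proof}
\emph{Step 1: a two-point identity.} Here $\dv A=0$, $\Box A=0$ and $R=0$. So (\ref{nec}) says that the tensor (\ref{ddA}) has square zero. Taking $y=x$ gives $I=0$, and then $z^\mu\av{s^3\Theta_{\mu\alpha\beta\nu}}$ has square zero too. Let $g_{\mu\nu}(x,y)=\Theta_{\mu\alpha\beta\gamma}(x)\Theta_\nu{}^{\alpha\beta\gamma}(y)$. On a line, in the notation of Lemma \ref{twopoint},
\[
\int_{t_0}^{t_1}\!\!\int_{t_0}^{t_1}(r-t_0)^3(r'-t_0)^3\,p^\mu p^\nu g_{\mu\nu}(r,r')\,dr\,dr'=0 .
\]
Differentiate in $t_1$, divide by $T^3$, and differentiate four times in $t_0$. Together with (\ref{boxbox}), this gives
\begin{equation}
z^\mu z^\nu g_{\mu\nu}(x,y)=0,\qquad \p_x^\mu\p_y^\nu(g_{\mu\nu}+g_{\nu\mu})=0. \label{kgbi}
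\end{equation}

Let $k_1,k_2$ be independent null vectors and $\kappa=k_1\cdot k_2$. Take amplitudes $\xi_j=k_j\wedge e_j$ with $k_j\cdot e_j=0$. We may choose $e_1,e_2$ orthogonal to both $k_1$ and $k_2$. For a fixed vector $w$, the symbol of $w^\mu w^\nu g_{\mu\nu}$ on these amplitudes is
\begin{multline}
\tfrac13\big[\kappa^2\,\xi_1w\cdot\xi_2w+2\kappa\,(k_2\cdot\xi_1w)(k_1\cdot\xi_2w)\big]\\
=\tfrac13\kappa^2\big[(k_1\cdot w)(k_2\cdot w)\,e_1\cdot e_2+3\kappa\,(e_1\cdot w)(e_2\cdot w)\big]. \label{symbol}
\end{multline}
Polarizing in $w$, we see that the symbol of the second equation in (\ref{kgbi}) is a nonzero multiple of $\kappa^3\,\xi_1\cdot\xi_2$, where $\xi_1\cdot\xi_2=\xi_{1\mu\nu}\xi_2^{\mu\nu}=2\kappa\,e_1\cdot e_2$.

\emph{Step 2: polarizations.} We use a device modeled on Dencker's polarization sets \cite{Dencker}. For $q\ne0$, let $\mathcal P_q$ be the space of complex two-forms annihilated by $\omega(q)$ for every smooth family $\omega(k)$ of linear functionals with $\omega(\hat F)=0$ near $q$. If $q\in\mathrm{supp}\,\hat F$, then $\mathcal P_q\neq0$, since otherwise a smooth invertible matrix would annihilate $\hat F$ near $q$. By Maxwell's equations, $q$ is null and the elements of $\mathcal P_q$ have the form $q\wedge e$ with $q\cdot e=0$.

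Suppose that a bilinear form $\beta(k_1,k_2)$, polynomial in $k_1,k_2$, annihilates $\hat F\otimes\hat F$ near $(p,q)$. Testing in $k_2$ produces a family $\omega(k_1)$ as above. So for $\xi\in\mathcal P_p$ we have $\beta(p,k_2)(\xi,\hat F)=0$ near $q$. It follows that $\beta(p,q)$ vanishes on $\mathcal P_p\times\mathcal P_q$.

Since $F$ is real, $\mathcal P_{-q}=\overline{\mathcal P_q}$. For each nonzero $q$ in the support we can thus choose a real nonzero $\xi_q=q\wedge e_q$ in $\mathcal P_q+\mathcal P_{-q}$. The two symbols of Step 1 are even in each $k_j$, so the relations they impose pass to these real forms. For independent $p,r$ in the support we obtain:
\begin{enumerate}
\item[(A)] $\xi_r\cdot\xi_p=0$.
\item[(B)] If $w\perp p,r$ and the support lies in $w^\perp$ near $r$, then $(e_r\cdot w)(e_p\cdot w)=0$.
\end{enumerate}
To see (B), note that $(w\cdot k)\hat F=0$ near $\pm r$ by Lemma \ref{growth}(i). Under the Fourier transform $z$ becomes $i(\p_{k_1}-\p_{k_2})$. Test the first equation in (\ref{kgbi}) on $(w\cdot k_1)^2\psi(k_1,k_2)$, with $\psi$ supported near $(\pm r,\pm p)$. Only the term in which both derivatives fall on $(w\cdot k_1)^2$ survives. So $w^\mu w^\nu\hat g_{\mu\nu}=0$ there, and (\ref{symbol}) gives (B).

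\emph{Step 3: the support lies in a line.} Suppose it contains independent $p,q$. By (A) we may take $e_p=\epsilon_1$ and $e_q=\epsilon_2$, an orthonormal basis of the plane orthogonal to $p,q$. Let $p',q'$ be multiples of $p,q$ with $p'\cdot q'=-1$.

Let $r=\alpha p'+\beta q'+r_1\epsilon_1+r_2\epsilon_2$ be a point of the support off the lines $\bR p$ and $\bR q$, so that $2\alpha\beta=r_1^2+r_2^2\neq0$. Choose $e_r\perp p$. The conditions $\xi_r\cdot\xi_p=0$ and $r\cdot e_r=0$ give $e_r=\epsilon_2+(r_2/\beta)p'$, up to a factor. Then $\xi_r\cdot\xi_q=0$ gives $\alpha\beta=r_2^2$, that is, $r_1^2=r_2^2$.

So the support lies in the union of the two hyperplanes $(\epsilon_1\pm\epsilon_2)^\perp$, and such a point $r$ lies in exactly one of them, say $w^\perp$ with $w=\epsilon_1\pm\epsilon_2$. If there is no such point, take $r=q$ and $w=\epsilon_1+\epsilon_2$. In either case (B) applies, while $(e_r\cdot w)(e_p\cdot w)=\pm1$. This is a contradiction, and Lemma \ref{growth}(i) completes the proof.
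\end{proof}

\section{Alignment of the Constant Field}
\label{sec:align}
\begin{proof}[Proof of Theorem \ref{main}]
Sufficiency is contained in Proposition \ref{suff}. For necessity, Propositions \ref{diracline} and \ref{kgline} give $F=F(u)$. Since $F$ is closed,
\[
F=C+F^0+F^-,\qquad C=dv\wedge c,\quad F^0=E(u)\,du\wedge dv+B\,dx_1\wedge dx_2,\quad F^-=du\wedge f(u),
\]
where $c$ is a constant transverse vector and $B$ is constant. We have $Fn=c-En$. It remains to show that if $c\ne0$, then $F$ is constant.

Assume $c\neq0$. We first linearize, using a scaling of Penrose's type \cite{Penrose}. Exactness is preserved by boosts, by dilations, and by multiplying $F$ by a positive constant, which rescales $\tau$. Pull $F$ back by the homothety $(u,v,x_\perp)\mapsto(u,\varepsilon^{-2}v,\varepsilon^{-1}x_\perp)$ and multiply by $\varepsilon^3$. This shows that $C+\varepsilon F^0+\varepsilon^2F^-$ is exact for all $\varepsilon>0$.

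Put $G=F^0$ if $E$ is not constant, and $G=F^-$ otherwise. In the second case the constant field $C+\varepsilon F^0$ is also exact. In both cases, letting $\varepsilon\to0$ shows that all Taylor coefficients at $(y,0)$ of the first variation $\Box\,\delta W$, taken at $C$ in the direction $G$, vanish. It suffices to deduce that $G$ is constant.

In the field $C$ the amplitude $W$ is independent of $x$. The trajectory reaching $x$ at time $t$ is $X(s)=y+Qz$, where $Q=(e^{sC}-1)/(e^{tC}-1)$ is understood as a power series in $C$. Write $u(s)=n\cdot X(s)$. Since $C^T=-C$, $C^3=0$ and $Cn=c$,
\[
q(s,t):=\p u(s)\cdot\p u(s)=n\cdot\frac{\sinh^2(sC/2)}{\sinh^2(tC/2)}\,n=\frac{s^2(t^2-s^2)}{12\,t^2}\,c^2 ,
\]
which is positive for $0<s<t$.

\emph{Spin $1/2$.} Since $C$ is constant, the variation of the trajectory does not affect $U$ to first order. So
\[
W^{-1}\delta W\equiv\int_0^\tau e^{-s\phi_C}\phi_G(u(s))\,e^{s\phi_C}\,ds ,
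\]
and the right side is traceless. Applying $\Box$ at $x=y$ gives
\[
0=\int_0^\tau q(s,\tau)\,e^{-s\phi_C}\phi_G''\,e^{s\phi_C}\,ds=\frac{c^2\tau^3}{90}\,\phi_G''+O(\tau^4).
\]
Hence $G''=0$ everywhere. Being sublinear, $G$ is constant.

\emph{Spin $0$.} Here $J=0$, so $E$ is constant and $G=d\mathcal A$, with $\mathcal A(u)$ transverse and $\mathcal A'=f$. We have $\delta S(x,t)=\int_0^t\mathcal A(u(s))\cdot\dot X(s)\,ds$ and $\dv\mathcal A=0$. By (\ref{transport}),
\[
\delta\log W=-\tfrac12\int_0^\tau(\Box\,\delta S)(X(t),t)\,dt .
\]
The vector $\dot QQ^Tn=\frac{C(e^{sC}-1)}{4\sinh^2(tC/2)}\,n$ has transverse part $s^2c/(2t^2)$. So, for any transverse $h(u)$ and end time $t$,
\[
\Box\big[h(u(s))\cdot\dot X(s)\big]=q(s,t)\,h''\cdot\dot X+\frac{s^2}{t^2}\,h'\cdot c .
\]
Using this first with end time $t$ and then with end time $\tau$, we get
\begin{multline*}
-2\,\Box\,\delta\log W=\int_0^\tau\!\!\int_0^t\Big[q(s,t)q(s,\tau)\,f'''\cdot\dot X(s)\\
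+\Big(\frac{s^2}{\tau^2}q(s,t)+\frac{s^2}{t^2}q(s,\tau)\Big)f''\cdot c\Big]\,ds\,dt ,
\end{multline*}
with $f$ evaluated at $u(s)$. At $x=y$ we have $\dot X=0$, and the integral is a positive multiple of $\tau^4f''\cdot c$. So $f''\cdot c=0$ everywhere.

Now take $z=\zeta e$, with $e\neq0$ transverse and orthogonal to $c$. Then $Ce=0$, $u(s)$ is constant, and $\dot X=\zeta e/\tau$. The integral is a positive multiple of $\zeta\tau^5f'''\cdot e$, so $f'''\cdot e=0$. Thus $f$ is a polynomial. Being sublinear, it is constant.
\end{proof}

\section{Examples}
\label{sec:exa}
\begin{example}[\bf Plane waves]
The case $F=0$, where $W=1$, is the setting of the comparison with the Dirac equation in \cite{Mezic}. With $E=B=0$, (\ref{form}) is Volkov's wave. With $E$ and $B$ constant it is the field of \cite{Redmond,BF}. By Theorem \ref{main}(b) there are no other exact vacuum fields of sublinear growth. In particular, two nonconstant bounded plane waves with different directions are never exact together, whatever their profiles and polarizations.
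\end{example}

\begin{example}[\bf Localized fields]
A field satisfying $(\ast)$ takes each of its values on an unbounded plane in every time slice. So a nonzero sublinear field that tends to zero at spatial infinity at one instant is not exact for spin $1/2$.
\end{example}

\begin{example}[\bf Coulomb field]
Lemma \ref{twopoint} needs no growth hypothesis. For a source-free electrostatic field $\mathbf E$, (\ref{bilocal}) at $x=y$ reads $|\nabla^4\mathbf E|^2=0$. So the Coulomb field is not exact for spin $1/2$ on any ball.
\end{example}

\begin{example}[\bf Sharpness]
In (\ref{form}) take $E=B=0$ and
\[
f=(x_1\cos\omega u+x_2\sin\omega u)\,dx_1+(x_1\sin\omega u-x_2\cos\omega u)\,dx_2 .
\]
This is the vacuum vortex of \cite{BB}. It is exact for both spins by Proposition \ref{suff}, it is $O(|x|)$, and it violates $(\ast)$. So $o(|x|)$ cannot be replaced by $O(|x|)$ in either part of Theorem \ref{main}.
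\end{example}

\section{Discussion and Conclusions}
We have determined the electromagnetic fields of sublinear growth in which RQTE, started from a point, gives the exact proper-time kernel of the Dirac equation. They depend on one null coordinate and are aligned with its direction. Among vacuum fields the answer is the same for the Klein-Gordon equation. The comparison made in \cite{Mezic} for a free particle thus extends, at the level of kernels, to a family with three arbitrary functions of one variable, and to no other field in this growth class.

The theorem concerns the kernel. It does not exclude individual exact semiclassical solutions in other fields \cite{Mostafazadeh}, or constructions that modify the classical trajectories \cite{LS2}.

Three questions remain open. We have not proved necessity for spin $0$ in the presence of currents. We have not classified exact fields of linear or faster growth, where Proposition \ref{suff} is a natural candidate for the answer. Finally, we have not treated curved spacetime.

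\appendix
\section{Relationship with the Schr\"odinger Equation}
\label{sec:schr}
Consider $i\hbar\p_t\psi=-\frac12\hbar^2\Delta\psi+\mathcal V\psi$, with $\mathcal V(t,x)$ smooth and $x$ in a convex open subset of $\bR^d$. The transported kernel is Van Vleck's, and it is exact if and only if $\Delta W=0$. The following statement is widely asserted, for instance in \cite{Vattay2}. In one dimension it is derived in \cite{SD} under the assumption that the amplitude is independent of position. We do not claim the statement as new, but give a short proof that does not need this assumption.

\begin{proposition}
The Van Vleck kernel is exact for all source points and initial times if and only if $\mathcal V$ is a polynomial of degree at most $2$ in $x$.
\end{proposition}
\begin{proof}
For such $\mathcal V$ the equations of motion are linear, and $W$ is independent of $x$. Conversely, let $t=t_0+\tau$ and expand
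\[
\mathcal V=\sum_{j\ge0}\tau^j\mathcal V_j,\qquad S=\frac{z^2}{2\tau}+\sum_{j\ge1}\tau^jS_j,\qquad W=1+\sum_{j\ge1}\tau^jW_j .
\]
With $P=\av{\mathcal V_0}$, the Hamilton-Jacobi and transport equations give $S_1=-P$, $W_1=0$, $W_2=\frac12\av{s(1-s)\Delta\mathcal V_0}$, and
\[
(3+\E)S_3=-\mathcal V_2-\tfrac12|\nabla P|^2,\qquad (4+\E)W_4=\nabla P\cdot\nabla W_2+\tfrac12W_2\Delta P-\tfrac12\Delta S_3 .
\]
The condition $\Delta W_2=0$ gives $\Delta^2\mathcal V=0$ at all times. Then $\Delta W_4=0$ gives
\[
\tfrac14\Delta^2|\nabla P|^2+(7+\E)\Delta\big(\nabla P\cdot\nabla W_2+\tfrac12W_2\Delta P\big)=0 .
\]
Apply $\Delta^{j-2}$, $j\geq2$, at $z=0$. Represent the derivatives on the two factors $\mathcal V$ by $k_1,k_2$. Put $\kappa=k_1\cdot k_2$ and $\mu_i=k_i^2$, so that $\mu_i^2$ acts as zero, and let $L=2\kappa ss'+\mu_1s^2+\mu_2s'^2$. The resulting relation has symbol
\[
\int_0^1\!\!\int_0^1\Big[\tfrac14\kappa ss'L^j+(2j+3)L^{j-1}(1-s')\big(\tfrac12\kappa\mu_2ss'^2+\tfrac14\mu_1\mu_2s^2s'\big)\Big]ds\,ds' .
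\]
Let $\alpha_m=|\nabla^m\mathcal V|^2$, $\beta_m=\nabla^{m-1}\mathcal V\cdot\nabla^{m-1}\Delta\mathcal V$ and $\gamma_m=|\nabla^{m-2}\Delta\mathcal V|^2$. Evaluating the integrals gives
\[
\alpha_{j+1}+(j+2)\beta_{j+1}+\frac{j(j^2+4j+5)}{4(j+1)}\,\gamma_{j+1}=0 .
\]
For $j=2$ and $j=3$ these are
\[
\alpha_3+4\beta_3+\tfrac{17}{6}\gamma_3=0,\qquad \alpha_4+5\beta_4+\tfrac{39}{8}\gamma_4=0 .
\]
Half the Laplacian of the first is $\alpha_4+5\beta_4+\frac{29}{6}\gamma_4=0$. Subtracting gives $\gamma_4=0$, so $\nabla^2\Delta\mathcal V=0$ and $\beta_3=0$. The first relation is then a sum of squares, and $\nabla^3\mathcal V=0$.
\end{proof}

\end{document}
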